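\documentclass{amsart}
\usepackage{amsmath, amssymb, mathtools}
\usepackage{natbib}
\usepackage{hyperref}

\newcommand{\BTC}{\mathcal{BTC}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\Hi}{Hi}
\DeclareMathOperator{\re}{Re}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{rmk}{Remark}

\title[A closed formula for Tree-Child networks]{A closed formula for the number of Tree-Child phylogenetic networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Binary tree-child networks are a standard model for evolutionary histories with reticulate events. Their number can be computed with a recurrence in two indices, and its asymptotic expansion, which is governed by the largest zero of the Airy function, has recently been determined.

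In this paper we express this number exactly, for every number of leaves, as an absolutely convergent series with one explicit term for each zero of the Airy function. We do the same for any prescribed number of hybrid nodes. We then prove that the exponential generating function of these networks satisfies no algebraic differential equation. In particular, their number satisfies no linear recurrence with polynomial coefficients.
\end{abstract}

\maketitle

\section{Introduction}

When species hybridize or exchange genes, their history cannot be drawn as a tree. It is modelled instead by a phylogenetic network, that is, a rooted directed acyclic graph whose leaves are the taxa under study. Arbitrary networks are too general for most purposes, so one usually works inside a restricted class. Here we deal with binary tree-child networks (BTC networks), defined by \citet{CRV}, in which every ancestral species has a child that is not a hybrid.

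There are $(2n-3)!!$ rooted binary trees with $n$ labeled leaves, and it is natural to ask for the corresponding formula for the set $\BTC_n$ of BTC networks. \citet{MSW} proved that $|\BTC_n|=n^{2n}e^{O(n)}$. \citet{CPS} found a way of generating each network exactly once, obtained the values $1,3,66,4059,\dots$ up to $n=6$, and gave a recurrence for an upper bound. They left the counting problem open, and it has since been attacked from two sides.

On the exact side, \citet{PB} conjectured a recurrence in two indices, the number of leaves and the number of hybrid nodes. It was proved by \citet{Lin}, building on \citet{Chang}, and then combinatorially by \citet{YZ}. Its solution is a finite sum whose coefficients are themselves defined recursively \citep{PB}. \citet{PV} identified these coefficients in terms of the area under a Brownian excursion, and deduced a contour integral for the number of networks with the maximum number of hybrid nodes.

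On the asymptotic side, \citet{FYZ} found the order of growth of $|\BTC_n|$ with the method of \citet{EFW}. Very recently, \citet{PV} and, independently, \citet{MS} proved that
\begin{equation}\label{eq:known}
|\BTC_n|\sim \sqrt e\,\pi\Ai'(a_1)\,(3n)^{-2/3}\,e^{a_1(3n)^{1/3}}\Bigl(\frac{12}{e^2}\Bigr)^n n^{2n},
\end{equation}
where $a_1>a_2>\cdots$ are the zeros of the Airy function $\Ai$. The first of these papers gives three correction terms, and the second one gives an expansion to all orders in $n^{-1/3}$.

Our main result (Theorem~\ref{thm:main}) replaces these approximations by an identity. For every $n\ge1$,
\begin{equation}\label{eq:main}
|\BTC_n|=3\sqrt e\;4^n\,n!\sum_{j=1}^\infty\int_0^\infty t^{3n-2}\,e^{a_jt-t^3/3}\,\Ai\Bigl(a_j+\frac1{2t}\Bigr)\,dt,
\end{equation}
and the series converges absolutely. The first term accounts for \eqref{eq:known} and for all its corrections in powers of $n^{-1/3}$; the other terms are invisible in that expansion. In this sense \eqref{eq:main} does for BTC networks what the series of \citet{Rad} does for integer partitions. We give a similar formula for each number of hybrid nodes (Theorem~\ref{thm:fixed}).

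Our second result (Theorem~\ref{thm:trans}) shows that the simpler kinds of answer are impossible. The series $\sum_n|\BTC_n|z^n/n!$ satisfies no algebraic differential equation, even if we allow arbitrary convergent power series as coefficients. Hence $|\BTC_n|$ satisfies no linear recurrence with polynomial coefficients. The shape of the known asymptotic expansion does not decide this question, since solutions of such recurrences can have expansions of that shape. Our proof uses the presence of infinitely many zeros in \eqref{eq:main}.

The closest earlier work is that of \citet{PV}. The function $\phi$ of Section~\ref{sec:prelim} and Lemma~\ref{lem:finite} are due to him, although our proof of the lemma is different. Recovering the coefficients of a divergent series from the jump of its sum across a ray is a classical technique, known as a dispersion relation or Cauchy--Heine formula \citep{BW,Balser}. Linearizing a differential equation against exponentially small terms goes back to \citet{Ost} and \citet{Eca}. For a related class of objects, Young tableaux with periodic walls, differential transcendence has been studied by \citet{LLX}. What is new here is the summation of the generating series of BTC networks, the exact computation of its jump, and the theorems that follow from it.

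Section~\ref{sec:prelim} collects the definitions and known results that we need. In Section~\ref{sec:summation} we sum the generating series, and in Section~\ref{sec:counting} we deduce the counting formulas. Section~\ref{sec:truncation} bounds the error made by truncating \eqref{eq:main}. In Section~\ref{sec:recurrences} we rule out differential equations and recurrences, and in Section~\ref{sec:conclusion} we compare the results with the case of trees.

\section{Preliminaries}\label{sec:prelim}

A \emph{binary phylogenetic network} over $[n]=\{1,\dots,n\}$ is a directed acyclic graph with the following nodes, described by their pairs (indegree, outdegree): one root $(0,2)$, internal tree nodes $(1,2)$, \emph{hybrid nodes} $(2,1)$, and leaves $(1,0)$, bijectively labeled by $[n]$. For $n=1$ the network is a single node. It is \emph{tree-child} if every node other than a leaf has a child that is not hybrid. Networks are counted up to isomorphisms that preserve the labels. Some of the papers that we cite attach an extra arc above the root, which does not change the counts.

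Following \citet{CPS}, we write $B(n,h)$ for the number of networks in $\BTC_n$ with $h$ hybrid nodes. It vanishes unless $0\le h\le n-1$, and $B(1,0)=1$. Our only combinatorial input is the Pons--Batle recurrence \citep[Corollary~2.11]{Lin}: for $n\ge2$ and $0\le h\le n-1$,
\[
(n-h)B(n,h)=(n-h+1)(n-h)B(n,h-1)+n(2n+h-3)B(n-1,h).
\]
Put $b_{m,h}=B(m+h,h)/(m+h)!$ for $m\ge1$ and $h\ge0$, and $b_{m,-1}=0$. With the boundary values
\begin{equation}\label{eq:boundary}
b_{0,0}=-1,\qquad b_{0,h}=0\quad(h\ge1),
\end{equation}
the recurrence and its initial condition become
\begin{equation}\label{eq:rec}
m\,b_{m,h}=m(m+1)\,b_{m+1,h-1}+(2m+3h-3)\,b_{m-1,h}\qquad(m\ge1,\ h\ge0).
\end{equation}
By induction on $h$ and then on $m$, these conditions determine all the $b_{m,h}$.

Throughout, $C$ denotes a positive constant that may change from line to line and may depend on the parameters that have been fixed. Fractional powers are principal unless we say otherwise.

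We use some standard facts on the Airy function \citep[Chapter~9]{DLMF}. For $\lambda\in\CC$ and $c>0$,
\begin{equation}\label{eq:airy}
\Ai(\lambda)=\frac1{2\pi\ii}\int_{c-\ii\infty}^{c+\ii\infty}e^{u^3/3-\lambda u}\,du .
\end{equation}
Its zeros $a_j$ are negative and simple, and $|a_j|\sim(3\pi j/2)^{2/3}$. On the real line we have $|\Ai|\le1$. Moreover, uniformly in $j$,
\begin{equation}\label{eq:airybounds}
|\Ai^{(l)}(\lambda)|\le C_l|a_j|^{l/2}\quad(\lambda\ge a_j),\qquad
|\Ai(a_j+\eta)|\le Ce^{|a_j|}\quad(\eta\in\CC,\ |\eta|\le1).
\end{equation}
The first bound follows from $\Ai''(\lambda)=\lambda\Ai(\lambda)$ and the behaviour of $\Ai$ and $\Ai'$ at $\pm\infty$, and the second one from \eqref{eq:airy} with $c=1$. The series
\[
\Theta(s)=\sum_{j\ge1}e^{a_js}
\]
converges for $\re s>0$, and $|\Theta(s)|\le\Theta(\re s)\le C(\re s)^{-3/2}$.

We need to continue $\Theta$ beyond this half-plane. Let $\mathcal A$ be the area under a standard Brownian excursion, and let $\Psi(u)=\mathbb E\,e^{-\sqrt2\,u\mathcal A}$. A classical formula \citep[Eq.~(80)]{Janson} says that $\Psi(s^{3/2})=2\sqrt\pi\,s^{3/2}\Theta(s)$ for $s>0$. Also, $\log\mathbb P(\mathcal A>x)\sim-6x^2$ as $x\to\infty$ \citep{JL}. Since $\sqrt2\,|u|\mathcal A\le|u|^2/6+3\mathcal A^2$, the function $\Psi$ is entire and $|\Psi(u)|\le Ce^{|u|^2/6}$. We define
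\[
\phi(u)=\frac{e^{-u^2/3}\,\Psi(u)}{2\sqrt\pi}=\sum_{j\ge0}\theta_ju^j,\qquad\theta_0=\frac1{2\sqrt\pi}.
\]
This entire function satisfies
\begin{align}
|\phi(u)|&\le C\exp\bigl(|u|^2/6-\re(u^2)/3\bigr)&&(u\in\CC),\label{eq:phibound}\\
\phi(s^{3/2})&=s^{3/2}e^{-s^3/3}\,\Theta(s)&&(\re s>0).\label{eq:phitheta}
\end{align}
By \eqref{eq:phibound} and Cauchy's estimates, each derivative of $\phi$ is bounded on the real line.

Finally, we use the Phragm\'en--Lindel\"of principle in the following form. Let a function be holomorphic in a domain contained in a sector of opening less than $\pi/3$, and continuous up to the boundary. If it is bounded on the boundary and is $O(e^{C|s|^3})$ in the domain, then it is bounded in the domain.

\section{Summation of the generating series}\label{sec:summation}

In this section we construct a holomorphic function whose asymptotic expansion will turn out to be the generating series of BTC networks, and we compute its jump across a ray. We fix a parameter $q\in\CC$.

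\begin{defn}
For $m,h,n\ge0$, let
\[
\beta_{m,h}=\frac{2^m4^h}{m!}\sum_{j=0}^h\frac{\theta_j}{(h-j)!}\,\Gamma\Bigl(m+2h-\frac{j+1}2\Bigr),
\qquad c_n(q)=\sum_{m=0}^n\beta_{m,n-m}\,q^m .
\]
For $r\in\CC\setminus\{0\}$, let
\[
g_r(\sigma)=\exp\Bigl(-\sigma r^2-\sigma^2r-\frac{q\sigma}{2r}\Bigr)\phi(-\sigma^{3/2}),\qquad
G(r)=\frac1r\int_0^\infty\frac{g_r(\sigma)-\theta_0}{\sigma^{3/2}}\,d\sigma .
\]
For $t>0$, let
\[
D_q(t)=\frac{e^{q/2-t^3/3}}t\sum_{j\ge1}e^{a_jt}\Ai\Bigl(a_j+\frac q{2t}\Bigr).
\]
\end{defn}

By \eqref{eq:phibound} we have $|\phi(-\sigma^{3/2})|\le Ce^{-\sigma^3/6}$, and $g_r(\sigma)-\theta_0=O(\sigma)$ as $\sigma\to0$, locally uniformly in $r$. Hence $G$ is holomorphic in $\CC\setminus\{0\}$. The convergence of $D_q(t)$ is part of Proposition~\ref{prop:jump}.

\begin{rmk}
These functions come from a boundary value problem. With $x=1/(4t^3)$ and $\eta=(1-2w)t^2$, equation \eqref{eq:rec} says that $t\sum b_{m,h}w^mx^h$ is a formal solution of the heat equation in $(t,\eta)$, and \eqref{eq:boundary} prescribes its values on the parabola $\eta=t^2$. Airy functions are known to solve problems of this kind \citep{Gro}. The proofs do not use this interpretation.
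\end{rmk}

We start with the size of $G$ near $0$ and near $\infty$.

\begin{lem}\label{lem:growth}
The function $G$ has the following properties.
\begin{enumerate}
\item It is bounded as $r\to\infty$ in the sector $|\arg r|\le\pi/5$.
\item If $q\ge0$, then $G(r)=O(|r|^{-3/2})$ as $r\to0$ in the sector $|\arg r|\le\pi/3$.
\item For $|r|\ge1$ we have $|G(r)|\le Ce^{C|r|^3}$.
\end{enumerate}
\end{lem}

\begin{proof}
We use the identity
\begin{equation}\label{eq:min}
\int_0^\infty\min(1,\Lambda\sigma)\,\sigma^{-3/2}\,d\sigma=4\sqrt\Lambda\qquad(\Lambda>0).
\end{equation}
Put $E=\sigma r^2+\sigma^2r+q\sigma/(2r)$ and $\Lambda=1+|r|^2+|r|^{-1}$. In the situations of (1) and (2) we eventually have $\re E\ge-\sigma$ for all $\sigma\ge0$. Hence $|g_r(\sigma)|\le Ce^{\sigma-\sigma^3/6}\le C$, and for $\sigma\le1$,
\[
|g_r(\sigma)-\theta_0|\le C(|E|+\sigma^{3/2})\le C\Lambda\sigma .
\]
By \eqref{eq:min} we get $|G(r)|\le C\sqrt\Lambda/|r|$, which gives both statements.

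For $|r|\ge1$ we have $|E|\le C(\sigma|r|^2+\sigma^2|r|)\le C|r|^3+\sigma^3/6$. It follows that $|g_r(\sigma)-\theta_0|\le Ce^{C|r|^3}\min(1,\sigma)$, and \eqref{eq:min} gives (3).
\end{proof}

\begin{lem}\label{lem:expansion}
Let $r>0$ and $z=-1/(4r^3)$. For every $N\ge1$,
\[
G(r)=\sum_{n<N}c_n(q)z^n+O(|z|^N)\qquad(r\to\infty).
\]
\end{lem}

\begin{proof}
The substitution $\sigma=u/r^2$ gives
\[
G(r)=\int_0^\infty\frac{e^{-u}f_u(z)-\theta_0}{u^{3/2}}\,du,\qquad f_u(z)=e^{4zu^2+2qzu}\,\phi(4zu^{3/2}).
\]
For $z\le0$ with $4|qz|\le1$ we have $|f_u^{(N)}(z)|\le C(u+u^2)^Ne^{u/2}$, because the derivatives of $\phi$ are bounded on the real line. We can therefore integrate Taylor's formula for $f_u$ term by term, with an error $O(|z|^N)$. The constant term is $\theta_0\Gamma(-1/2)=-1=c_0(q)$. For $n\ge1$, the coefficient of $z^n$ is
\[
\sum_{l+j+m=n}\frac{4^l}{l!}\,4^j\theta_j\,\frac{(2q)^m}{m!}\,\Gamma\Bigl(2l+\frac{3j}2+m-\frac12\Bigr).
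\]
Setting $h=l+j$, we see that this is $c_n(q)$.
\end{proof}

The next proposition is the key computation of the paper.

\begin{prop}\label{prop:jump}
For every $t>0$, the series $D_q(t)$ converges absolutely and
\[
G(te^{\ii\pi/3})-G(te^{-\ii\pi/3})=2\pi\ii\,D_q(t).
\]
As $t\to\infty$, both $G(te^{\pm\ii\pi/3})$ are bounded and $D_q(t)=O(e^{-t^3/4})$.
\end{prop}

\begin{proof}
For $|\arg s|\le2\pi/3$, put
\[
k(s)=\exp\Bigl(-st^2+s^2t+\frac{qs}{2t}\Bigr)\phi(s^{3/2}).
\]
If $r=te^{\pm\ii\pi/3}$ and $s=\sigma e^{\pm2\pi\ii/3}$, then $\sigma r^2=st^2$, $\sigma^2r=-s^2t$, $\sigma/r=-s/t$ and $\sigma^{3/2}=-s^{3/2}$. Hence
\begin{equation}\label{eq:rays}
t\,G(te^{\pm\ii\pi/3})=\int_0^{\infty e^{\pm2\pi\ii/3}}\frac{k(s)-\theta_0}{s^{3/2}}\,ds .
\end{equation}
For $\re s>0$, equation \eqref{eq:phitheta} gives
\begin{equation}\label{eq:kseries}
\frac{k(s)}{s^{3/2}}=e^{-t^3/3}\sum_{j\ge1}\exp\Bigl(\frac{(t-s)^3}3+\Bigl(a_j+\frac q{2t}\Bigr)s\Bigr).
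\end{equation}
On the line $s=t/2+\ii v$, the sum of the moduli of the terms on the right, including the factor $e^{-t^3/3}$, is at most
\begin{equation}\label{eq:vertical}
\Theta(t/2)\exp\Bigl(-\frac{7t^3}{24}-\frac{tv^2}2+\frac{|q|}4+\frac{|qv|}{2t}\Bigr).
\end{equation}

We first move the contours. Let $L^\pm$ be the path formed by the segment $[0,t/2]$ and the half-line from $t/2$ to $t/2\pm\ii\infty$. The region between $L^+$ and the ray $\arg s=2\pi/3$ lies in a sector of opening $\pi/6$ with vertex $te^{-\ii\pi/3}$. For fixed $t$, the function $k$ is bounded on $L^+$ by \eqref{eq:vertical}. By \eqref{eq:phibound}, it is bounded on the ray and is $O(e^{C|s|^3})$ in the region. By the Phragm\'en--Lindel\"of principle, $k$ is bounded in the region. The integrand in \eqref{eq:rays} is thus $O(|s|^{-3/2})$ at infinity, and it is $O(|s|^{-1/2})$ at the origin. So we can replace the upper ray by $L^+$ and, in the same way, the lower ray by $L^-$.

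We now subtract the two integrals. The segments cancel, and the integral of $s^{-3/2}$ along the line $\re s=t/2$ is zero. What remains is the integral of \eqref{eq:kseries} along this line. By \eqref{eq:vertical} it can be computed term by term, and the resulting series converges absolutely. The substitution $u=t-s$ and \eqref{eq:airy} give
\[
\int_{t/2-\ii\infty}^{t/2+\ii\infty}e^{(t-s)^3/3+\lambda s}\,ds=2\pi\ii\,e^{\lambda t}\Ai(\lambda).
\]
Taking $\lambda=a_j+q/(2t)$ and summing over $j$, we obtain the formula for the jump. The bound on $D_q(t)$ follows from \eqref{eq:vertical}.

Finally, let $t\to\infty$. The half-lines of $L^\pm$ contribute $o(1)$ to the integrals, again by \eqref{eq:vertical}. On the segment we have $k(s)=\theta_0e^{-E}\Psi(s^{3/2})$, where
\[
E=st^2-s^2t+\frac{s^3}3-\frac{qs}{2t}.
\]
For large $t$ we have $\re E\ge0$ and $|E|\le Cst^2$ there. Also $0\le1-\Psi(s^{3/2})\le\min(1,Cs^{3/2})$. Hence $|k(s)-\theta_0|\le C\min(1,st^2)$, and by \eqref{eq:min} the segment contributes $O(t)$. Thus $G(te^{\pm\ii\pi/3})=O(1)$.
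\end{proof}

We can now recover the coefficients $c_n(q)$ from the jump.

\begin{prop}\label{prop:cauchy}
Let $\tau>0$, and let $M(\tau)$ be the maximum of $|G|$ on the arc $|r|=\tau$, $|\arg r|\le\pi/3$. For every $n\ge0$,
\[
\Bigl|c_n(q)-3\cdot4^n\int_\tau^\infty t^{3n-1}D_q(t)\,dt\Bigr|\le M(\tau)\,(4\tau^3)^n .
\]
\end{prop}

\begin{proof}
The map $z=-1/(4r^3)$ is a conformal bijection from the sector $|\arg r|<\pi/3$ onto $\CC\setminus[0,\infty)$. Put $F(z)=G(r)$. The points $r=te^{\ii\pi/3}$ and $r=te^{-\ii\pi/3}$ correspond, respectively, to the upper and the lower side of the cut at $x=1/(4t^3)$. By Proposition~\ref{prop:jump},
\[
F(x+\ii0)-F(x-\ii0)=2\pi\ii\,\rho(x),\qquad\text{where }\rho(x)=D_q\bigl((4x)^{-1/3}\bigr),
\]
and $\rho(x)=O(e^{-1/(16x)})$ as $x\to0$.

By Lemma~\ref{lem:growth}(1) and Proposition~\ref{prop:jump}, $G$ is bounded at infinity in the sector $|\arg r|\le\pi/5$ and on the rays $\arg r=\pm\pi/3$. By Lemma~\ref{lem:growth}(3) and the Phragm\'en--Lindel\"of principle, it is also bounded at infinity in the two sectors in between. Hence $F$ is bounded near $0$.

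Let $R=1/(4\tau^3)$. Cauchy's formula in the disc $|z|<R$ cut along $[0,R)$ now gives
\[
F(z)=\int_0^R\frac{\rho(x)}{x-z}\,dx+\frac1{2\pi\ii}\int_{|\zeta|=R}\frac{F(\zeta)}{\zeta-z}\,d\zeta .
\]
For $z<0$ we have $|x-z|\ge x$, so both integrals have asymptotic expansions in powers of $z$ as $z\to0^-$. Comparing with Lemma~\ref{lem:expansion},
\[
c_n(q)=\int_0^R\frac{\rho(x)}{x^{n+1}}\,dx+\frac1{2\pi\ii}\int_{|\zeta|=R}\frac{F(\zeta)}{\zeta^{n+1}}\,d\zeta .
\]
The last term has modulus at most $M(\tau)R^{-n}$. In the first one we substitute $x=1/(4t^3)$.
\end{proof}

\section{Counting of networks}\label{sec:counting}

We now let $\tau$ tend to $0$ and identify the coefficients $c_n(q)$ with numbers of networks.

\begin{prop}\label{prop:moments}
For $q\ge0$ and $n\ge1$,
\begin{equation}\label{eq:moments}
c_n(q)=3\cdot4^n\,e^{q/2}\sum_{j\ge1}\int_0^\infty t^{3n-2}\,e^{a_jt-t^3/3}\Ai\Bigl(a_j+\frac q{2t}\Bigr)\,dt,
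\end{equation}
where the sum and the integral converge absolutely.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:growth}(2), the error in Proposition~\ref{prop:cauchy} is $O(\tau^{3n-3/2})$, which tends to $0$ with $\tau$. Since $|\Ai|\le1$ on the real line, the sum of the moduli of the integrands in \eqref{eq:moments} is at most $Ct^{3n-7/2}e^{-t^3/3}$. This function is integrable, so the sum and the integral can be exchanged.
\end{proof}

The following lemma is, up to notation, the solution of the recurrence obtained by \citet[Section~2]{PV} from the formula of \citet{PB}. It follows quickly from Proposition~\ref{prop:moments}.

\begin{lem}\label{lem:finite}
We have $\beta_{m,h}=b_{m,h}$ for all $m,h\ge0$. Hence, for $n\ge1$ and $q\in\CC$,
\begin{equation}\label{eq:cn}
c_n(q)=\frac1{n!}\sum_{h=0}^{n-1}B(n,h)\,q^{n-h}.
\end{equation}
\end{lem}

\begin{proof}
We know that $\beta_{0,0}=-1$. For $q=0$ all the integrands in \eqref{eq:moments} vanish, so $\beta_{0,n}=c_n(0)=0$ for $n\ge1$. Thus $\beta$ has the boundary values \eqref{eq:boundary}.

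To check \eqref{eq:rec}, fix $m\ge1$ and $0\le j\le h$, and put
\[
\alpha=m+2h-\frac{j+3}2,\qquad\kappa=\frac{2^m4^h\,\theta_j\,\Gamma(\alpha)}{(m-1)!\,(h-j)!}.
\]
The terms with index $j$ in $m\beta_{m,h}$, in $m(m+1)\beta_{m+1,h-1}$ and in $(2m+3h-3)\beta_{m-1,h}$ are, respectively,
\[
\kappa\alpha,\qquad\kappa\,\frac{h-j}2,\qquad\kappa\,\frac{2m+3h-3}2 .
\]
The first one is the sum of the other two. So $\beta$ satisfies \eqref{eq:rec}, and $\beta=b$.
\end{proof}

We arrive at the main theorem. Formula \eqref{eq:main} is the case $y=1$.

\begin{thm}\label{thm:main}
For every $n\ge1$ and every $y>0$,
\[
\sum_{h=0}^{n-1}B(n,h)\,y^h=3\,e^{1/(2y)}\,(4y)^n\,n!\sum_{j\ge1}\int_0^\infty t^{3n-2}\,e^{a_jt-t^3/3}\Ai\Bigl(a_j+\frac1{2yt}\Bigr)\,dt,
\]
and the series converges absolutely.
\end{thm}

\begin{proof}
Take $q=1/y$ in \eqref{eq:moments} and \eqref{eq:cn}.
\end{proof}

When the number of hybrid nodes is prescribed, the integrals are derivatives of a classical special function, Scorer's function \citep[Section~9.12]{DLMF}
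\[
\Hi(\lambda)=\frac1\pi\int_0^\infty e^{\lambda t-t^3/3}\,dt .
\]

\begin{thm}\label{thm:fixed}
For $n\ge2$ and $1\le m\le n$,
\[
B(n,n-m)=\frac{3\pi\,4^n\,n!}{2^m\,m!}\sum_{j\ge1}\sum_{l=1}^m\binom ml\Ai^{(l)}(a_j)\,\Hi^{(3n-2-l)}(a_j),
\]
and the series converges absolutely.
\end{thm}

\begin{proof}
By \eqref{eq:cn}, $B(n,n-m)=n!\,c_n^{(m)}(0)/m!$. We differentiate \eqref{eq:moments} $m$ times with respect to $q\in[0,1]$, using
\[
\frac{\partial^m}{\partial q^m}\Bigl[e^{q/2}\Ai\Bigl(a_j+\frac q{2t}\Bigr)\Bigr]=\frac{e^{q/2}}{2^m}\sum_{l=0}^m\binom ml t^{-l}\Ai^{(l)}\Bigl(a_j+\frac q{2t}\Bigr).
\]
To justify this, note that
\[
\sum_j|a_j|^{l/2}e^{a_jt}\le Ct^{-l/2}\,\Theta(t/2)\le Ct^{-(l+3)/2}.
\]
By \eqref{eq:airybounds}, the derivatives of order at most $m$ of the integrands are therefore dominated, after summing over $j$, by
\[
Ct^{3n-7/2}\,(1+t^{-3m/2})\,e^{-t^3/3}.
\]
This is integrable, since $3n-7/2-3m/2\ge(3n-7)/2\ge-1/2$. At $q=0$ the term $l=0$ vanishes, and we get
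\begin{equation}\label{eq:fixed}
\frac{B(n,n-m)}{n!}=\frac{3\cdot4^n}{2^m\,m!}\int_0^\infty t^{3n-2}e^{-t^3/3}\sum_{j\ge1}e^{a_jt}\sum_{l=1}^m\binom ml\frac{\Ai^{(l)}(a_j)}{t^l}\,dt .
\end{equation}
Term-by-term integration gives the statement.
\end{proof}

The numbers $w_n=B(n+1,n)/(n+1)!$ form the sequence $1,1,7,106,2575,\dots$ (A213863 in the OEIS). They also count three-row Young tableaux with walls, and \citet{Lin} point out that no closed form was known for them. The case $m=1$ of Theorem~\ref{thm:fixed} provides one.

\begin{cor}
For every $n\ge1$,
\[
w_n=6\pi\,4^n\sum_{j\ge1}\Ai'(a_j)\,\Hi^{(3n)}(a_j).
\]
\end{cor}

\section{Bounding the truncation error}\label{sec:truncation}

Let $I_j(n)$ be the $j$-th term of \eqref{eq:main}, including the factor $3\sqrt e\,4^nn!$. We first find the error made by keeping a fixed number of terms, and then the number of terms that suffice to get the exact value.

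\begin{prop}\label{prop:tail}
For every fixed $J\ge1$, as $n\to\infty$,
\[
|\BTC_n|-\sum_{j<J}I_j(n)\sim\sqrt e\,\pi\Ai'(a_J)\,(3n)^{-2/3}\,e^{a_J(3n)^{1/3}}\Bigl(\frac{12}{e^2}\Bigr)^nn^{2n}.
\]
\end{prop}

\begin{proof}
The left-hand side is $3\sqrt e\,4^nn!\int_0^\infty e^{\psi(t)+a_Jt}g(t)\,dt$, where
\[
\psi(t)=(3n-3)\log t-\frac{t^3}3,\qquad g(t)=t\sum_{j\ge J}e^{(a_j-a_J)t}\Ai\Bigl(a_j+\frac1{2t}\Bigr).
\]
The interval $(0,1)$ contributes $O(1)$ to the integral. On $[1,\infty)$ the function $g$ is bounded, and it tends to $\Ai'(a_J)/2\ne0$ at infinity. The maximum of $\psi$ is attained at $t_0=(3n-3)^{1/3}$, and
\[
\psi''(t)=-t_0^3/t^2-2t\le-3t_0\qquad(t>0),
\]
with equality at $t_0$. We substitute $t=t_0+v/\sqrt{t_0}$ and apply dominated convergence, with majorant $Ce^{-3v^2/2+|a_Jv|}$. The integral is asymptotic to
\[
\tfrac12\Ai'(a_J)\,e^{\psi(t_0)+a_Jt_0}\sqrt{2\pi/(3t_0)}.
\]
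Since $e^{\psi(t_0)}\sim(3n)^{n-1}e^{-n}$ and $t_0=(3n)^{1/3}+o(1)$, Stirling's formula gives the result.
\end{proof}

For $J=1$ we recover \eqref{eq:known}, with the same constant as \citet{PV} and \citet{MS}. For $J=2$ we see that $I_1(n)$ alone has relative error $O(e^{-(a_1-a_2)(3n)^{1/3}})$, which is smaller than every power of $1/n$.

\begin{prop}
There is an absolute constant $K$ such that $|\BTC_n|$ is the integer nearest to $\sum_{j\le J}I_j(n)$ whenever $J\ge Kn^2$.
\end{prop}

\begin{proof}
Bounding $|\Ai|$ and $e^{-t^3/3}$ by $1$, we get
\[
|I_j(n)|\le3\sqrt e\,4^n\,n!\,(3n-2)!\,|a_j|^{1-3n}\le C^nn^{4n}j^{2/3-2n}.
\]
Hence $\sum_{j>J}|I_j(n)|\le3C^nn^{4n}J^{5/3-2n}$. For $K\ge1$ and $J\ge Kn^2$ this is at most $3C^nn^{10/3}K^{-n/3}$, which is less than $1/2$ for all $n\ge1$ if $K$ is large enough.
\end{proof}

\section{Non-existence of recurrences}\label{sec:recurrences}

In this section we show that the generating series of BTC networks satisfies no algebraic differential equation. The idea is that the jump of a solution must satisfy the linearized equation, up to a much smaller error. This forces each of the infinitely many terms of the jump to satisfy the linearized equation exactly, which is impossible for an equation of finite order.

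\begin{defn}
Let $\CC\{z\}$ be the ring of convergent power series. A formal power series $\hat u$ is \emph{differentially transcendental} over $\CC\{z\}$ if there is no $d\ge0$ and no nonzero polynomial $P\in\CC\{z\}[Y_0,\dots,Y_d]$ such that $P(\hat u,\hat u',\dots,\hat u^{(d)})=0$.
\end{defn}

This property is not affected by adding a convergent series to $\hat u$, or by rescaling $z$.

We recall some facts on Gevrey asymptotics \citep[Chapter~4]{Balser}. Let $\Sigma$ be the sector $-\pi/4<\arg z<7\pi/4$. Consider the germs at $0$ of holomorphic functions $f$ on $\Sigma$ for which there is a formal series $\hat f=\sum f_nz^n$ such that, near $0$ in every closed subsector,
\[
\Bigl|f(z)-\sum_{n<N}f_nz^n\Bigr|\le C^{N+1}N!\,|z|^N\qquad\text{for all }N\ge0 .
\]
These germs form a differential algebra $\mathcal S$ that contains $\CC\{z\}$, and $f\mapsto\hat f$ is a homomorphism of differential algebras. Since the opening of $\Sigma$ exceeds $\pi$, this homomorphism is injective, by Watson's theorem.

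\begin{prop}\label{prop:criterion}
Let $\tau_0\ge1$, and let $p_1,p_2,\dots$ be holomorphic functions on $|t|>\tau_0$, none of them identically zero, with $|p_j(t)|\le Ce^{|a_j|}$ for all $j$ and $t$. Suppose that, for some $\tau>\tau_0$,
\[
u_n=3\cdot4^n\int_\tau^\infty t^{3n-1}e^{-t^3/3}\sum_{j\ge1}e^{a_jt}p_j(t)\,dt+O(C^n).
\]
Then $\hat u=\sum_nu_nz^n$ is differentially transcendental over $\CC\{z\}$.
\end{prop}

\begin{proof}
Write $t=(4z)^{-1/3}$, and put
\[
\rho_j(z)=e^{-1/(12z)+a_jt}\,p_j(t),\qquad\rho=\sum_{j\ge1}\rho_j .
\]
Increasing $\tau$ only changes the term $O(C^n)$, and this term only adds a convergent series to $\hat u$. So we may assume that
\[
u_n=\int_0^R\rho(x)\,x^{-n-1}\,dx,
\]
with $R>0$ as small as we like. We choose $R$ so that $|t|>\tau_0$ and $\re t\ge2$ for $0<|z|\le2R$ and $|\arg z|\le\pi/3$. In this set the series converges locally uniformly, and for each $J$,
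\[
\sum_{j\ge J}|\rho_j(z)|\le C\,\bigl|e^{-1/(12z)+a_Jt}\bigr| .
\]
In particular, $|\rho(z)|\le Ce^{-1/(24|z|)}$. For small $x>0$, both $1/z$ and $t$ vary by $O(1)$ in the disc $|z-x|\le x^2$. Cauchy's estimates in this disc give, for fixed $l$ and $J$,
\begin{equation}\label{eq:derivs}
\frac{d^l}{dx^l}\sum_{j\ge J}\rho_j(x)=O\bigl(x^{-2l}e^{-1/(12x)+a_Jt}\bigr)\qquad(x\to0^+).
\end{equation}

\emph{Step 1: two sums of $\hat u$.} Let $\gamma_\pm$ be the path that goes from $0$ to $Re^{\mp\ii\pi/4}$ along a segment, and then to $R$ along the shorter arc of the circle $|x|=R$. Put
\[
f_\pm(z)=\int_{\gamma_\pm}\frac{\rho(x)}{x-z}\,dx .
\]
For $|z|<R$, the function $f_+$ is holomorphic in $\Sigma$, and $f_-$ is holomorphic in the mirror image of $\Sigma$. By Cauchy's formula, $f_+=f_-$ near the negative axis, and
\begin{equation}\label{eq:stokes}
f_+(z)-f_-(z)=2\pi\ii\,\rho(z)\qquad(|\arg z|<\pi/4).
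\end{equation}
If $z$ lies in a closed subsector of $\Sigma$ and $|z|\le R/2$, then $|x-z|\ge|x|/C$ for $x\in\gamma_+$. Hence
\[
\Bigl|f_+(z)-\sum_{n<N}u_nz^n\Bigr|=|z|^N\Bigl|\int_{\gamma_+}\frac{\rho(x)\,dx}{x^N(x-z)}\Bigr|\le C^{N+1}N!\,|z|^N .
\]
So $f_+\in\mathcal S$, and its expansion is $\hat u$.

\emph{Step 2: linearization.} Suppose that $P(\hat u,\dots,\hat u^{(d)})=0$, where $P\ne0$ has the least possible total degree in $Y_0,\dots,Y_d$. This degree is positive. Put
\[
A_l=\frac{\partial P}{\partial Y_l}\bigl(f_+,\dots,f_+^{(d)}\bigr)\in\mathcal S,\qquad L=\sum_{l=0}^dA_l(z)\frac{d^l}{dz^l}.
\]
Some $\partial P/\partial Y_l$ is a nonzero polynomial. By minimality it does not vanish at $\hat u$, so $L\ne0$.

By Watson's theorem, $P(f_+,\dots,f_+^{(d)})=0$. The coefficients of $P$ are single-valued near $0$, and $f_-$ agrees with $f_+$ near the negative axis. By analytic continuation, $f_-$ satisfies the same equation. We subtract the two equations on the positive axis and expand using \eqref{eq:stokes}. As $f_+$ and its derivatives are bounded near $0$, we get
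\begin{equation}\label{eq:linear}
L\rho(x)=O\Bigl(\max_{l\le d}|\rho^{(l)}(x)|^2\Bigr)=O\bigl(e^{-1/(6x)}\bigr)\qquad(x\to0^+),
\end{equation}
where the last bound follows from \eqref{eq:derivs} and $a_1<0$.

\emph{Step 3: separation of the terms.} We prove by induction that $L\rho_J=0$ for every $J$. Assume that $L\rho_j=0$ for $j<J$. By \eqref{eq:linear} and \eqref{eq:derivs},
\[
L\rho_J=L\rho-L\sum_{j>J}\rho_j=O\bigl(x^{-2d}e^{-1/(12x)+a_{J+1}t}\bigr).
\]
Write $L\rho_J=e^{-1/(12z)+a_Jt}\,W(z)$. Since $a_{J+1}<a_J$, the function $W(x)$ tends to $0$ faster than every power of $x$.

On the other hand, $p_J$ is bounded, and hence holomorphic at infinity. Therefore $W$ is a linear combination of the $A_l$ whose coefficients are convergent Laurent series in $z^{1/3}$ with finitely many negative powers. For some integer $M$ we can thus write
\[
z^MW=W_0+z^{1/3}W_1+z^{2/3}W_2,\qquad W_0,W_1,W_2\in\mathcal S .
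\]
The expansions of the three summands involve disjoint sets of exponents, and their sum is zero. So $\hat W_0=\hat W_1=\hat W_2=0$. By Watson's theorem $W=0$, that is, $L\rho_J=0$.

\emph{Step 4: the contradiction.} Each $p_j(t)$ is asymptotic to a nonzero multiple of a power of $t$, so $\rho_{j+1}(x)=o(\rho_j(x))$ as $x\to0^+$. Hence $\rho_1,\dots,\rho_{d+1}$ are linearly independent. Being analytic, they remain so on a small interval where the leading coefficient of $L$ does not vanish. But there the equation $Lf=0$ has at most $d$ independent solutions.
\end{proof}

\begin{thm}\label{thm:trans}
For every complex number $y\ne0$ and every integer $m\ge1$, the series
\[
\sum_{n\ge1}\sum_{h=0}^{n-1}B(n,h)\,y^h\,\frac{z^n}{n!}\qquad\text{and}\qquad\sum_{n\ge m}B(n,n-m)\,\frac{z^n}{n!}
\]
are differentially transcendental over $\CC\{z\}$. In particular, so is $\sum_n|\BTC_n|\,z^n/n!$.
\end{thm}

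\begin{proof}
Let $q=1/y$. By \eqref{eq:cn}, the first series is $\sum_{n\ge1}c_n(q)(yz)^n$. By Proposition~\ref{prop:cauchy}, the numbers $c_n(q)$ have the form required in Proposition~\ref{prop:criterion}, with
\[
p_j(t)=\frac{e^{q/2}}t\Ai\Bigl(a_j+\frac q{2t}\Bigr),\qquad\tau_0=1+|q| .
\]
These functions are not identically zero, because $q\ne0$, and the bound on them follows from \eqref{eq:airybounds}.

For the second series we use \eqref{eq:fixed}, where the interval $(0,\tau)$ contributes $O(C^n)$. Now
\[
p_j(t)=\frac1{2^m\,m!}\sum_{l=1}^m\binom ml\frac{\Ai^{(l)}(a_j)}{t^{l+1}},\qquad\tau_0=1 .
\]
The coefficient of $t^{-2}$ is not zero, since the zeros of $\Ai$ are simple, and the bound again follows from \eqref{eq:airybounds}.
\end{proof}

\begin{cor}\label{cor:rec}
There are no $d\ge0$ and polynomials $P_0,\dots,P_d\in\CC[n]$, not all zero, such that
\[
P_0(n)\,|\BTC_n|+P_1(n)\,|\BTC_{n+1}|+\dots+P_d(n)\,|\BTC_{n+d}|=0
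\]
for all large $n$. The same is true of the sequence $w_n$, and of $B(n,n-m)$ for each fixed $m\ge1$.
\end{cor}

\begin{proof}
The existence of such a recurrence is preserved by shifting the index and by multiplying or dividing by $n!$. It implies that the generating series satisfies a nontrivial linear differential equation with polynomial coefficients \citep{Stanley}, which contradicts Theorem~\ref{thm:trans}.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

We have obtained an exact formula for the number of BTC networks, in which each zero of the Airy function contributes one term, and we have shown that their exponential generating function is differentially transcendental.

These results mark a precise difference between trees and networks. Inserting the leaves one at a time shows that the number of trees satisfies a linear recurrence of order one, and their exponential generating function is $1-\sqrt{1-2z}$. This is the case $y=0$, the only value excluded in Theorem~\ref{thm:trans}. For any fixed number $h$ of hybrid nodes there is still a linear recurrence in $n$, since Lemma~\ref{lem:finite} writes $B(n,h)$ as a sum of $h+1$ hypergeometric terms. The insertion procedure itself extends to all BTC networks, as \citet{CPS} showed. By Corollary~\ref{cor:rec}, however, no counting scheme can reduce to a linear recurrence with polynomial coefficients in the number of leaves alone.

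Two questions remain. The first is whether $D_q(t)$ is positive for all $q,t>0$. If so, the numbers $|\BTC_n|/n!$ would be the moments of a positive measure, and one could look for a probabilistic proof of \eqref{eq:main}. The second concerns other classes with Airy asymptotics, such as $d$-combining tree-child networks \citep{Chang} and compacted trees \citep{EFW}. We expect that their counting sequences satisfy no linear recurrence with polynomial coefficients either, but our computation of the jump is specific to the recurrence \eqref{eq:rec} and does not prove it.

\end{document}
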